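# Programmatic Strategy Synthesis in One Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batz, Biskup, Katoen, and Winkler synthesize strategies for nondeterministic probabilistic programs by strengthening guards according to loop invariants. Their main theorem states that every implementation of the transformed program retains the bound certified for the original one. The published proof combines three auxiliary results, each with its own structural induction. We prove the theorem at full strength by a single induction that uses none of them. The idea is to push a chain of three expectations backwards through the program. At a nondeterministic choice, one branch witnesses the entire chain, so no case distinction is needed. The same argument covers upper and lower bounds.

## 1 Introduction

A *nondeterministic probabilistic program* takes some branches at random and leaves others to a controller. Loop invariants can certify that the best controller achieves a given expected outcome. Batz et al. [4] turn such a certificate into a controller: their transformer disables every branch that looks suboptimal according to the invariants. Their main result [4, Theorem 6.5] says, informally:

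> *However the remaining choices are resolved, the expected outcome lies between the true optimum and the certified bound.*

**The Published Proof.** Let $C$ be the given program and $C'$ an implementation of its transform. The proof in [4] rests on three inductions, which show that

1. implementing a program cannot improve its optimum (Lemma 4.3);
2. the transformer produces an implementation (Theorem 6.2);
3. the bound computed from the invariants is the same for $C'$ as for $C$ (Theorem 6.3).

The first distinguishes cases by which guards hold. The third uses the second to reduce to states in which both guards hold, and then distinguishes three ways in which the branch values can compare. The hypotheses on the verification conditions are applied last, to $C'$ as a whole.

**A Direct Proof.** We apply these hypotheses *at the loops* instead. There the bounds computed for $C$ and $C'$ agree by definition, since both are the annotated invariant. The bound for $C'$ is then needed nowhere else, and the theorem, stated for three ordered postexpectations instead of one, becomes its own induction hypothesis.

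**Contributions.**

- **A proof by one induction** of [4, Theorem 6.5], for upper and lower bounds at once (Theorem 5.2). No case of the induction splits into subcases.
- **By-products**, which the proof does not use. The same induction yields statement 3 above. It also shows that bounds certified by superinvariants hold even if an adversary makes the remaining choices (Section 5.3).

**Limitations and Assumptions.** The theorem and the transformer are those of [4], and the invariants are assumed to be given. The only external result we use is Tarski's formula for least fixpoints.

**Paper Structure.** Section 2 fixes programs and their semantics. Section 3 explains the idea on an example. Section 4 recalls verification conditions, and Section 5 contains the transformer and the proof. Related work is discussed in Section 6, and Section 7 concludes.

## 2 Programs and Weakest Preexpectations

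### 2.1 Syntax

States $\sigma$ are variable valuations. *Expectations* are maps from states to $[0,\infty]$. They form a complete lattice $\mathbb E$ under the pointwise order $\sqsubseteq$. Arithmetic is pointwise with $0\cdot\infty=0$, and $[\varphi]$ is the indicator of a predicate $\varphi$. Programs are given by

$$
\begin{aligned}
C ::= {}& \mathtt{skip} \;\mid\; x:=E \;\mid\; C;C \;\mid\; \{C\}\,[p]\,\{C\}\\
&\mid\; \mathtt{if}\ \varphi_1\to\{C\}\ \square\ \varphi_2\to\{C\}
\;\mid\; \mathtt{while}\ \varphi\to\{C\}\langle I\rangle .
\end{aligned}
$$

Here $E$ maps states to values, $p$ maps states to $[0,1]$, and $I\in\mathbb E$ is an invariant annotation. Branch $i$ of a guarded choice is *enabled* at $\sigma$ if $\sigma\models\varphi_i$. Every state must enable at least one branch.

**Definition 2.1.** A program $C'$ *implements* $C$, written $C'\multimap C$, if it arises from $C$ by replacing each guard of each guarded choice with a predicate that entails it. Everything else, including loop guards and annotations, is unchanged. △

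In [4], $\multimap$ is the least partial order closed under one rule per composite construct. This is the same relation: ours is a partial order closed under those rules, and the rules derive each of its pairs from reflexivity. (The loop rule in [4] leaves the annotation implicit. The annotation must be kept, as otherwise antisymmetry would fail.)

### 2.2 Demonic and Angelic Preexpectations

Fix one of the following two modes.

| mode | $\mathcal T$ | $a\preceq b$ means | $\operatorname{best}$ | $\mathsf{trans}$ is called |
|---|---|---|---|---|
| demonic | $\mathsf{dwp}$ | $a\le b$ | $\min$ | $\mathsf{dtrans}$ |
| angelic | $\mathsf{awp}$ | $a\ge b$ | $\max$ | $\mathsf{atrans}$ |

Thus $a\preceq b$ reads "$a$ is at least as good as $b$", and $\operatorname{best}$ selects the $\preceq$-least value. We extend $\preceq$ pointwise to expectations. The *weakest preexpectation* $\mathcal T_C(f)$ is defined as follows [9, 10, 4].

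| $C$ | $\mathcal T_C(f)$ |
|---|---|
| $\mathtt{skip}$ | $f$ |
| $x:=E$ | $f[x\mapsto E]$ |
| $C_1;C_2$ | $\mathcal T_{C_1}(\mathcal T_{C_2}(f))$ |
| $\{C_1\}\,[p]\,\{C_2\}$ | $p\cdot\mathcal T_{C_1}(f)+(1-p)\cdot\mathcal T_{C_2}(f)$ |
| $\mathtt{if}\ \varphi_1\to\{C_1\}\ \square\ \varphi_2\to\{C_2\}$ | $\sigma\mapsto\operatorname{best}\{\mathcal T_{C_i}(f)(\sigma) : \sigma\models\varphi_i\}$ |
| $\mathtt{while}\ \varphi\to\{B\}\langle I\rangle$ | $\operatorname{lfp}\Phi_{C,f}$, where $\Phi_{C,f}(X)=[\neg\varphi]\cdot f+[\varphi]\cdot\mathcal T_B(X)$ |

In both modes, we put

$$\operatorname{lfp}\Phi=\inf\{X\in\mathbb E:\Phi(X)\sqsubseteq X\}.$$

If $\Phi(X)\sqsubseteq\Psi(X)$ for all $X$, then the set for $\Psi$ is contained in the set for $\Phi$, so $\operatorname{lfp}\Phi\sqsubseteq\operatorname{lfp}\Psi$. Hence, in either mode,

$$\Phi(X)\preceq\Psi(X)\ \text{ for all } X\qquad\text{implies}\qquad\operatorname{lfp}\Phi\preceq\operatorname{lfp}\Psi. \tag{1}$$

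Tarski's theorem [14] states that, for a monotone map on a complete lattice, this infimum is the least fixpoint. Every rule in the table is built from order-preserving operations, including $\operatorname{lfp}$ by (1). So all $\mathcal T_C$ and $\Phi_{C,f}$ are monotone, and the table defines the same semantics as [4]. We need monotonicity only for this identification.

## 3 A Bird's Eye View: Three Expectations, One Chain

The theorem compares three quantities: the optimum of the original program, the optimum after restricting its choices, and the bound computed from the invariants. They can all differ.

**Example 3.1.** To leave a game, a player may pay $2$ or flip a fair coin. Heads lets her leave for free, while tails costs $1$ and she chooses again. With $x$ recording the total cost, the game is the following loop $L$:

```
while c = 1 → {
    if true → { c := 0; x := x + 2 }
    □  true → { {c := 0} [1/2] {x := x + 1} }
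} ⟨I⟩
```

Take the demonic mode and the valid but loose invariant $I=x+5[c=1]$. Where $c=1$, the two branches have preexpectations $x+2$ and $x+3$ with respect to $I$. The transformed loop $L'$ therefore always pays, although always flipping is optimal. We obtain

$$
\underbrace{x+[c=1]}_{\mathsf{dwp}_L(x)}\ \sqsubseteq\
\underbrace{x+2[c=1]}_{\mathsf{dwp}_{L'}(x)}\ \sqsubseteq\
\underbrace{x+5[c=1]}_{I}. \qquad\triangle
$$

Now put a program $D$ in front of $L$. The three quantities for $D;L$ are computed by passing these three *different* expectations to $D$ or its implementation. This suggests the induction hypothesis:

> *Every program maps a chain $g\preceq h\preceq f$ of postexpectations to a chain of preexpectations. The original program acts on $g$, the implementation acts on $h$, and the invariant-based calculation acts on $f$.*

Such a statement composes sequentially. At a guarded choice, we follow the branch that is optimal for the *middle* term. This branch is available to the original program, which gives the left inequality. It has also survived the transformation, which gives the right one.

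## 4 Verification Conditions

The auxiliary transformer $\mathcal T^*$ obeys the same rules as $\mathcal T$, except that $\mathcal T^*_C(f)=I$ if $C$ is a loop annotated with $I$. A *provider* $\mathfrak C$ assigns a truth value $\mathfrak C(C,f)$ to each annotated loop $C$ and each $f\in\mathbb E$.

**Definition 4.1** ([4], adapting [11]). The *verification condition* $\mathsf{vc}_C(f)$ is given by the table below, in which $f_1=\mathcal T^*_{C_2}(f)$.

| $C$ | $\mathsf{vc}_C(f)$ |
|---|---|
| $\mathtt{skip}$ or $x:=E$ | true |
| $C_1;C_2$ | $\mathsf{vc}_{C_1}(f_1)\wedge\mathsf{vc}_{C_2}(f)$ |
| either kind of choice between $C_1$ and $C_2$ | $\mathsf{vc}_{C_1}(f)\wedge\mathsf{vc}_{C_2}(f)$ |
| $\mathtt{while}\ \varphi\to\{B\}\langle I\rangle$ | $\mathfrak C(C,f)\wedge\mathsf{vc}_B(I)$ |

The provider is *sound* if $\mathsf{vc}_C(f)$ implies $\mathcal T_C(f)\preceq\mathcal T^*_C(f)$ for all $C$ and $f$. △

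In the terminology of [4], a sound provider "yields upper bounds for $\mathsf{dwp}$" or "yields lower bounds for $\mathsf{awp}$", depending on the mode.

## 5 Determinizations and Their Correctness

### 5.1 The Program Transformer

**Definition 5.1** ([4]). The program $\mathsf{trans}(C,f)$ is given by the table below, again with $f_1=\mathcal T^*_{C_2}(f)$.

| $C$ | $\mathsf{trans}(C,f)$ |
|---|---|
| $\mathtt{skip}$ or $x:=E$ | $C$ |
| $C_1;C_2$ | $\mathsf{trans}(C_1,f_1);\ \mathsf{trans}(C_2,f)$ |
| $\{C_1\}\,[p]\,\{C_2\}$ | $\{\mathsf{trans}(C_1,f)\}\,[p]\,\{\mathsf{trans}(C_2,f)\}$ |
| $\mathtt{if}\ \varphi_1\to\{C_1\}\ \square\ \varphi_2\to\{C_2\}$ | $\mathtt{if}\ \psi_1\to\{\mathsf{trans}(C_1,f)\}\ \square\ \psi_2\to\{\mathsf{trans}(C_2,f)\}$ |
| $\mathtt{while}\ \varphi\to\{B\}\langle I\rangle$ | $\mathtt{while}\ \varphi\to\{\mathsf{trans}(B,I)\}\langle I\rangle$ |

The new guards, evaluated state by state, are

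$$\psi_i=\varphi_i\wedge\bigl(\varphi_{3-i}\Rightarrow\mathcal T^*_{C_i}(f)\preceq\mathcal T^*_{C_{3-i}}(f)\bigr).$$

The provider is *preserved* if $\mathsf{vc}_C(f)$ and $C'\multimap\mathsf{trans}(C,f)$ together imply $\mathsf{vc}_{C'}(f)$, for all $C$, $C'$, and $f$. △

In words, $\psi_i$ says that branch $i$ is a best enabled branch of the guarded choice $C$:

$$\sigma\models\psi_i\qquad\text{iff}\qquad\sigma\models\varphi_i\ \text{ and }\ \mathcal T^*_{C_i}(f)(\sigma)=\mathcal T^*_C(f)(\sigma). \tag{2}$$

Such a branch always exists, so $\mathsf{trans}(C,f)$ is indeed a program.

### 5.2 The Main Theorem

**Theorem 5.2** ([4, Theorem 6.5]). *In either mode, let $\mathfrak C$ be sound and preserved. For all programs $C,C'$ and all $f\in\mathbb E$, if $\mathsf{vc}_C(f)$ holds and $C'\multimap\mathsf{trans}(C,f)$, then*

$$\mathcal T_C(f)\ \preceq\ \mathcal T_{C'}(f)\ \preceq\ \mathcal T^*_C(f).$$

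*Proof.* We show by induction on $C$ that, for all $C'$ and $f$ satisfying the two premises and all $g,h\in\mathbb E$,

$$g\preceq h\preceq f\qquad\text{yields}\qquad\mathcal T_C(g)\preceq\mathcal T_{C'}(h)\preceq\mathcal T^*_C(f)$$

*link by link*. That is, $g\preceq h$ alone implies the left inequality, and $h\preceq f$ alone implies the right one. The theorem is the case $g=h=f$. In each chain below, the steps left of the middle term use only $g\preceq h$, and those right of it use only $h\preceq f$.

The program $C'$ has the same outermost construct as $C$, and we mark its parts with primes. By Definitions 4.1 and 5.1, the premises pass to these parts: to $(C_1,C_1',f_1)$ and $(C_2,C_2',f)$ for a sequence, to $(C_i,C_i',f)$ for a choice, and to $(B,B',I)$ for a loop.

*Skip and assignment.* Here $C'=C$, and the three terms arise from $g,h,f$ by the same substitution, or by none.

*Sequence.* The induction hypothesis for $C_2$ gives $\mathcal T_{C_2}(g)\preceq\mathcal T_{C_2'}(h)\preceq f_1$. Applying the hypothesis for $C_1$ to this chain gives the claim.

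*Probabilistic choice.* Multiply the chains for $C_1$ and $C_2$ by $p$ and $1-p$, and add them.

*Guarded choice.* Fix $\sigma$, and let $i$ be a branch enabled in $C'$ that attains $\mathcal T_{C'}(h)(\sigma)$. Its guard entails $\psi_i$. By (2), branch $i$ is enabled in $C$ and attains $\mathcal T^*_C(f)(\sigma)$. Hence, at $\sigma$,

$$
\mathcal T_C(g)\ \preceq\ \mathcal T_{C_i}(g)\ \overset{\text{I.H.}}{\preceq}\
\underbrace{\mathcal T_{C_i'}(h)}_{=\ \mathcal T_{C'}(h)}\ \overset{\text{I.H.}}{\preceq}\
\mathcal T^*_{C_i}(f)\ =\ \mathcal T^*_C(f).
$$

*Loop.* The left link for the body gives $\mathcal T_B(X)\preceq\mathcal T_{B'}(X)$ for every $X\in\mathbb E$. Therefore $\Phi_{C,g}(X)\preceq\Phi_{C',h}(X)\preceq\Phi_{C',f}(X)$ for every $X$, and (1) gives

$$\mathcal T_C(g)\ \preceq\ \mathcal T_{C'}(h)\ \preceq\ \mathcal T_{C'}(f).$$

Preservation gives $\mathsf{vc}_{C'}(f)$, so soundness gives $\mathcal T_{C'}(f)\preceq\mathcal T^*_{C'}(f)=I=\mathcal T^*_C(f)$. ∎

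**Remark 5.3.** Soundness and preservation enter only in the last line. They can therefore be replaced by the single requirement that the two premises imply $\mathcal T_{C'}(f)\preceq I$ whenever $C$ is a loop with annotation $I$. This requirement is also necessary, since it is an instance of the conclusion. △

### 5.3 Instances of the Argument

Changing the loop case yields two further results. The first is the equality from which [4] derives the main theorem.

**Corollary 5.4** ([4, Theorem 6.3]). *If $C'\multimap\mathsf{trans}(C,f)$, then $\mathcal T^*_{C'}(f)=\mathcal T^*_C(f)$.*

*Proof.* Repeat the induction with $\mathcal T^*$ in place of $\mathcal T$ and without the premise $\mathsf{vc}_C(f)$. The first four cases use only rules shared by the two transformers. For a loop, the chain is $I\preceq I\preceq I$. Taking $g=h=f$ gives $\mathcal T^*_C(f)\preceq\mathcal T^*_{C'}(f)\preceq\mathcal T^*_C(f)$. ∎

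The second concerns the demonic mode with the provider $\mathsf{SUPERINV}$ of [4]. It accepts the loop $\mathtt{while}\ \varphi\to\{B\}\langle I\rangle$ with postexpectation $f$ iff

$$[\neg\varphi]\cdot f+[\varphi]\cdot\mathsf{dwp}^*_B(I)\ \sqsubseteq\ I.$$

**Corollary 5.5.** *For this provider, if $\mathsf{vc}_C(f)$ holds and $C'\multimap\mathsf{dtrans}(C,f)$, then $\mathcal S_{C'}(f)\sqsubseteq\mathsf{dwp}^*_C(f)$ for both $\mathcal S=\mathsf{dwp}$ and $\mathcal S=\mathsf{awp}$.*

*Proof.* Repeat the induction for the right link, with $\mathcal S_{C'}(h)$ as the middle term. The first four cases are unchanged, because a maximum, like a minimum, is attained by an enabled branch. For a loop and $h\sqsubseteq f$, the induction hypothesis gives $\mathcal S_{B'}(I)\sqsubseteq\mathsf{dwp}^*_B(I)$. Thus

$$[\neg\varphi]\cdot h+[\varphi]\cdot\mathcal S_{B'}(I)\ \sqsubseteq\ I.$$

So $I$ belongs to the set whose infimum is $\mathcal S_{C'}(h)$, and $\mathcal S_{C'}(h)\sqsubseteq I$. ∎

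The last step is Park induction [12]. For $\mathcal S=\mathsf{awp}$, the corollary says that the certified cost bound holds even if the remaining choices are made to *maximize* the cost.

## 6 Related Work

**Programmatic Strategy Synthesis.** The closest work is [4], which supplies the framework and the theorem. Its proof is the only one we know, and it is the basis of our comparison. We have not examined the full texts of the related theses by Biskup [5] and Batz [3]. Verscht et al. [15] treat multiple objectives by reducing them to single-objective synthesis as in [4]. Kabra et al. [8] derive control envelopes for hybrid games from annotations of subgames, a qualitative relative of this approach.

**Refinement and Backward Induction.** The ingredients of our proof are classical. Its left link is the usual argument that program constructs respect refinement [2, 10], and carrying related arguments through an induction is the standard device of logical relations. The branches described by (2) correspond to the conserving actions of gambling theory and Markov decision processes [6, 13]. That locally optimal selections compose is the principle of backward induction, studied through selection functions by Escardó and Oliva [7] and by Abadi and Plotkin [1]. Our contribution is the three-term induction hypothesis, which lets one branch justify both inequalities and confines the hypotheses on the provider to the loop case.

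## 7 Conclusion & Future Work

The main theorem of programmatic strategy synthesis follows from one structural induction on a chain of three expectations. The argument uses neither countability of the state space nor continuity of the transformers. At choices it needs only that some enabled branch attains the optimum. Infinitely branching choices, where this can fail, are a natural next case to study.

## References

[1] M. Abadi and G. Plotkin. Smart choices and the selection monad. arXiv:2007.08926, 2020.

[2] R.-J. Back and J. von Wright. *Refinement Calculus: A Systematic Introduction.* Springer, 1998.

[3] K. Batz. *Automated Deductive Verification of Probabilistic Programs.* Dissertation, RWTH Aachen University, 2024.

[4] K. Batz, T. J. Biskup, J.-P. Katoen, and T. Winkler. Programmatic strategy synthesis: Resolving nondeterminism in probabilistic programs. *Proc. ACM Program. Lang.* 8 (POPL), Article 93, 2024. arXiv:2311.06889.

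[5] T. J. Biskup. *Invariant-Based Strategy Synthesis for Nondeterministic Probabilistic Programs.* Master's thesis, RWTH Aachen University, 2023.

[6] L. E. Dubins and L. J. Savage. *How to Gamble If You Must.* McGraw-Hill, 1965.

[7] M. Escardó and P. Oliva. Selection functions, bar recursion and backward induction. *Math. Struct. Comput. Sci.* 20(2), 2010.

[8] A. Kabra, J. Laurent, S. Mitsch, and A. Platzer. Hybrid game control envelope synthesis. arXiv:2508.05997, 2025.

[9] D. Kozen. A probabilistic PDL. *J. Comput. Syst. Sci.* 30(2), 1985.

[10] A. McIver and C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems.* Springer, 2005.

[11] M. Navarro and F. Olmedo. Slicing of probabilistic programs based on specifications. *Sci. Comput. Program.* 220, 2022.

[12] D. Park. Fixpoint induction and proofs of program properties. *Machine Intelligence* 5, 1969.

[13] M. L. Puterman. *Markov Decision Processes: Discrete Stochastic Dynamic Programming.* Wiley, 1994.

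[14] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.* 5(2), 1955.

[15] L. Verscht, H. Mertens, K. Batz, S. Junges, B. L. Kaminski, and J.-P. Katoen. Multiobjective preexpectation reasoning for probabilistic programs. arXiv:2608.13268, 2026.
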